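\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,dsfont}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\meas}{{\rm meas}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\bt}{\mathbf t}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\GRH}{\mathsf{GRH}}
\newcommand{\RH}{\mathsf{RH}}
\newcommand{\LI}{\mathsf{LI}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
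\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{The Shanks--R\'enyi problem for almost all number fields in a family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shanks--R\'enyi problem for a Galois extension of number fields asks whether the prime counting functions of the conjugacy classes take every possible ordering infinitely often. The known general answer assumes the Riemann hypothesis, Artin's conjecture and the linear independence of the zeros of $L$-functions. We remove the last two hypotheses for almost all fields in a wide range of families.

Under the Riemann hypothesis alone, we show that in almost every specialization of a regular Galois extension, with any finite group, each ordering of all the conjugacy classes holds on a set of positive lower density. Outside an arbitrarily small proportion of the family, the lower logarithmic densities are at least a negative power of the height. This covers the splitting fields of random polynomials, and the same holds for $S_3$-, $S_4$- and $S_5$-fields ordered by discriminant. We also treat abelian families of growing degree. As a consequence, over a number field with narrow class number one and infinitely many units, the race between all ray classes takes every ordering for almost every prime modulus.
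\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Comparative prime number theory starts from Chebyshev's remark of 1853 that the class $3$ modulo $4$ usually contains more primes than the class $1$, and from Littlewood's proof \cite{Li} that the lead nevertheless changes infinitely often. The problem of Shanks and R\'enyi asks for the same conclusion with any number of competitors. Given distinct invertible classes $a_1,\dots,a_r$ modulo $q$, are there arbitrarily large $x$ with
\[
\pi(x;q,a_1)<\dots<\pi(x;q,a_r)\,?
\]
Rubinstein and Sarnak \cite{RS} showed that there are, assuming the Riemann hypothesis for Dirichlet $L$-functions and the linear independence over $\Q$ of the non-negative ordinates of their zeros ($\LI$).

Ng \cite{Ng} carried this theory over to a Galois extension of number fields $L/K$ with group $G$. For a conjugacy class $C$ of $G$, let $\pi(x;L/K,C)$ count the unramified primes of $K$ with norm at most $x$ and Frobenius class $C$, and put
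\[
\mathcal P_{L/K}(C_1,\dots,C_r):=\left\{x\ge2:\frac{\pi(x;L/K,C_1)}{|C_1|}<\dots<\frac{\pi(x;L/K,C_r)}{|C_r|}\right\}.
\]
The logarithmic densities of these sets were estimated in families of fields by Fiorilli and Jouve \cite{FJ} for $r=2$, and by Bailleul and Hayani \cite{BH} for all $r$. Their positivity is obtained from the Riemann hypothesis, Artin's conjecture and a form of $\LI$.

Some control of the real parts of the zeros is needed. Ford and Konyagin \cite{FK} showed that hypothetical zeros off the critical line can forbid an ordering in any three-way race modulo $q$. The real obstacle is $\LI$: it is not even known that $\zeta(s)$ has one irrational ordinate \cite[Problem~1]{HKMN}. Martin and Ng \cite{MN} and Devin \cite{Dev} weakened $\LI$ considerably, but their results still require some ordinates to be independent of the others. Without any such hypothesis, many two-way races are understood (see the introduction of \cite{MN}). For more competitors, the main results are those of Kaczorowski \cite{K1,K2,K3}. Under the Riemann hypothesis for Dirichlet $L$-functions, he proved that the class $1$ modulo $q$ is first, and is last, on sets of positive lower density. With the help of numerical computation he also obtained all orderings of the four functions $\psi(x;5,a)$.

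In this paper we solve the problem for almost all fields in a family, with no assumption on the ordinates. We write $\RH(L)$ for the Riemann hypothesis for the Dedekind zeta function $\zeta_L$, and $\GRH$ for the assertion that $\RH(L)$ holds for every number field $L$.

\begin{defi}
The race between distinct conjugacy classes $C_1,\dots,C_r$ is \emph{strongly exhaustive} if $\mathcal P_{L/K}(C_{\sigma(1)},\dots,C_{\sigma(r)})$ has positive lower natural density for every permutation $\sigma$. The \emph{full race} of $L/K$ is the race between all the conjugacy classes of $G$.
\end{defi}

In a strongly exhaustive race each ordering has positive lower logarithmic density. Moreover there is $\lambda>1$ such that each ordering occurs in $[x,\lambda x]$ for all large $x$.

Recall that a Galois extension $E/K(T_1,\dots,T_s)$ is \emph{regular} if $K$ is algebraically closed in $E$. Denote by $L_a/K$ its specialization at $a\in\OO_K^s$. The \emph{height} of $a$ is the largest absolute value of its coordinates in a fixed $\Z$-basis.

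\begin{thma}
Assume $\GRH$. Let $K$ be a number field, and let $E/K(T_1,\dots,T_s)$ be a regular Galois extension with finite group $G\ne1$.
\begin{enumerate}
\item There is $c>0$ such that, for all but a proportion $O(e^{-c\sqrt{\log H}})$ of the $a\in\OO_K^s$ of height at most $H$, the extension $L_a/K$ has group $G$ and its full race is strongly exhaustive.
\item For every $\ve>0$ there is $B>0$ such that, for large $H$ and all but a proportion $\ve$ of these $a$, every ordering in the full race has lower logarithmic density at least $H^{-B}$.
\end{enumerate}
\end{thma}

Applied to the generic polynomial, Theorem~A says that for almost every monic $f\in\Z[X]$ of given degree $d\ge2$, the factorization types of $f$ modulo $p$ take every possible ordering. Every finite group is the group of a regular extension of $K(T)$ for some number field $K$ \cite[Chapter~6]{S2}. Hence, under $\GRH$, \emph{every finite group is the Galois group of an extension of number fields whose full race is strongly exhaustive}. To our knowledge, no infinite family of extensions with three or more conjugacy classes was known to have this property without an independence hypothesis.

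When the fields can be counted by discriminant, we can use that ordering.

\begin{thmb}
Assume $\GRH$ and let $d\in\{3,4,5\}$. Consider the fields of degree $d$ and absolute discriminant at most $H$ whose Galois closure over $\Q$ has group $S_d$. Both conclusions of Theorem~A hold for the full races of these Galois closures.
\end{thmb}

The method is uniform in the degree. It therefore reaches abelian families of growing degree, which are the main setting of \cite{BH}.

\begin{thmc}
Assume $\GRH$ and fix $r\ge2$. There is $c>0$ with the following properties.
\begin{enumerate}
\item For all primes $q\le X$ with $O(Xe^{-c\sqrt{\log X}})$ exceptions, and for every divisor $k\le e^{c\sqrt{\log q}}$ of $q-1$, every prime number race between $r$ distinct cosets of the $k$-th powers in $(\Z/q\Z)^\times$ is strongly exhaustive.
\item Let $1\le s\le c\sqrt{\log H}$. For all but a proportion $O(e^{-c\sqrt{\log H}})$ of the integer vectors $a\in[1,H]^s$, the field $\Q(\sqrt{a_1},\dots,\sqrt{a_s})$ has degree $2^s$ and all its $r$-way races are strongly exhaustive.
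\end{enumerate}
\end{thmc}

When $s/\log\log H\to\infty$, the fields in (2) are in the regime where \cite[Theorem~A]{BH} produces extreme biases under $\LI$.

The classical problem is the case $k=q-1$ of (1), which is out of our range. Over other base fields the units make the ray class groups small, and we reach the full analogue of the classical problem. Let $\Cl_\q$ be the narrow ray class group of $K$ modulo a prime ideal $\q$.

\begin{thmd}
Assume $\GRH$. Let $K$ be a number field with narrow class number one and infinitely many units, for instance $K=\Q(\sqrt2)$. For a set of prime ideals $\q$ of natural density one, the prime ideal race between all the classes of $\Cl_\q$ is strongly exhaustive.
\end{thmd}

The number of competitors in Theorem~D is unbounded, since any given integer divides $|\Cl_\q|$ for a positive proportion of the $\q$.

We assume neither Artin's conjecture nor anything about multiple or central zeros. In Theorems~A, B and C(2), the exceptional set is defined unconditionally, and the conclusion for a field $L$ uses only $\RH(L)$. Proofs of the Riemann hypothesis for Dedekind zeta functions have very recently been announced; see \cite{Liu} for totally real and CM fields, and \cite{ERH}. We have not verified them and keep $\GRH$ as a hypothesis. If it is confirmed, all our results become unconditional. On the other hand, we do not prove that the exceptional sets are empty, nor that the logarithmic densities exist.

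All four theorems follow from Theorem~\ref{main}, whose proof has two parts.
\begin{enumerate}
\item \emph{The early race.} While $x$ is at most a small power of the size of the family, the race in a random field behaves like a random walk whose steps have limited independence. We show that this walk visits every ordering, except with very small probability. Gaussian laws for Frobenius sums at a single value of $x$ are well known (see for instance \cite{CK}). To control many values of $x$ at once we use polynomial majorants, a standard device for limited independence (see \cite{DGJSV}).
\item \emph{Recurrence.} Under $\RH(L)$ the race is almost periodic in $\log x$, so its early part is repeated forever, whatever the relations between the zeros. This principle goes back to Littlewood, and its use in races with several competitors is due to Kaczorowski. We need a version that is uniform in the field. A bound for the clustering of zeros, valid for most fields, then yields the polynomial lower bound in Theorem~A(2).
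\end{enumerate}
Thus the independence of Frobenius classes across a family, which can be proved, takes the place of the independence of the zeros.

The paper is organized as follows. In \S~\ref{sec:statements} we define our families and state the general theorem. In \S~\ref{sec:tools} we collect the explicit formulas that we need. Recurrence is proved in \S~\ref{sec:recurrence}. In \S~\ref{sec:early} we study the early race and prove the general theorem. In \S~\ref{sec:families} we deduce Theorems~A--D.

\section*{Notation}

The base field $K$ is fixed, $\p$ denotes a non-zero prime ideal of $\OO_K$, and $L/K$ is Galois with group $G$ of order $n\ge2$.
\begin{itemize}
\item $G^\sharp$ is the set of conjugacy classes of $G$, and $\langle f,g\rangle:=\frac1n\sum_{x\in G}f(x)\overline{g(x)}$.
\item $d_L$ is the absolute discriminant of $L$ and $n_L:=[L:\Q]$. By Minkowski's bound, $n_L\ll\log d_L$.
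\item A vector $\bt=(t_1,\dots,t_r)$ of real class functions is \emph{normalized} if $1,t_1,\dots,t_r$ are orthonormal. Then $|\bt(g)|\le\sqrt{rn}$ and $\frac1n\sum_g|\bt(g)|\le\sqrt r$, where $|\cdot|$ is the Euclidean norm.
\item $\pi(x;\bt):=\sum\bt(\Frob_\p)$ and $\theta(x;\bt):=\sum\bt(\Frob_\p)\log N\p$, with sums over the $\p$ of norm at most $x$ that are unramified in $L$.
\item Under $\RH(L)$, the letter $\gamma$ runs over the distinct real numbers with $\zeta_L(\frac12+i\gamma)=0$, and $\mu(\gamma)$ is the multiplicity of this zero.
\item $B(z,\ve)$ is the open ball of $\R^r$ with centre $z$ and radius $\ve$.
\item The lower natural and lower logarithmic densities of $\mathcal P\subset[2,\infty)$ are the lower limits of $X^{-1}\meas(\mathcal P\cap[2,X])$ and $(\log X)^{-1}\int_{\mathcal P\cap[2,X]}\dd x/x$ as $X\to\infty$.
\end{itemize}
Implied constants may always depend on $K$ and $r$. In \S\S~\ref{sec:tools}--\ref{sec:early} they do not depend on $L$ or $G$ unless we indicate it.

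\section{Framework and statements of main theorems}\label{sec:statements}

\subsection{Families}
A \emph{$G$-extension} is a Galois extension $L/K$ together with an isomorphism $\Gal(L/K)\simeq G$. The next definition expresses that the Frobenius classes in a family are nearly independent up to level $Q$. The symbol $*$ marks a prime at which we choose not to record the Frobenius class.

\begin{defi}\label{def:family}
Let $Q\ge3$ and $\kappa\ge1$. A \emph{$(Q,\kappa)$-family} with group $G$ consists of a finite non-empty set $\cF$, a $G$-extension $L_a/K$ for each $a\in\cF$, a finite set $\cS$ of primes of $K$, and maps
\[
\vp_\p:\cF\longrightarrow G^\sharp\cup\{*\}\qquad(\p\notin\cS,\ N\p\le Q),
\]
subject to the following conditions. Here $\PP_\cF$ is the uniform probability on $\cF$.
\begin{itemize}
\item[(F1)] If $\vp_\p(a)\ne*$, then $\p$ is unramified in $L_a$ with Frobenius class $\vp_\p(a)$. For all $a\in\cF$,
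\[
\log d_{L_a}+\sum_{\p\in\cS}\log N\p+\sum_{\p:\,\vp_\p(a)=*}\log N\p\le n^\kappa\log Q.
\]
\item[(F2)] There are independent random variables $X_\p$, with values in $G^\sharp\cup\{*\}$, such that
\[
\left|\PP(X_\p=C)-\frac{|C|}n\right|\le\frac{|C|}{n}\cdot\frac{\kappa}{\sqrt{N\p}}\qquad(C\in G^\sharp).
\]
\item[(F3)] For all distinct $\p_1,\dots,\p_\ell\notin\cS$ with $N\p_1\cdots N\p_\ell\le Q$ and all $C_1,\dots,C_\ell\in G^\sharp$,
\[
\Bigl|\PP_\cF\bigl(\vp_{\p_i}=C_i\text{ for all }i\bigr)-\prod_{i}\PP(X_{\p_i}=C_i)\Bigr|\le\frac1Q.
\]
\end{itemize}
\end{defi}

We extend every class function by giving it the value $0$ at $*$.

\subsection{The general theorem and its main consequence}

\begin{thm}\label{main}
Fix $K$, $\kappa$, $r\ge1$ and an open ball $\mathcal B\subset\R^r$. There are $c_0,c_1,B_0>0$, depending only on these data, with the following property. Let $\cF$ be a $(Q,\kappa)$-family with group $G$ of order $n$, let $\bt:G\to\R^r$ be normalized, and let $m\ge1$ be an integer. Suppose that
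\[
\max(m,\log n)\le c_0\sqrt{\log Q},\qquad\text{and put}\qquad W:=\frac{c_1\log Q}{m}.
\]
Then there is $\mathcal E\subset\cF$ with $\PP_\cF(\mathcal E)\le9e^{-m}$ such that, if $a\notin\mathcal E$ and $L=L_a$ satisfies $\RH(L)$, the set
\[
\left\{x\ge2:\frac{\log x}{\sqrt{Wx}}\,\pi(x;\bt)\in\mathcal B\right\}
\]
has positive lower natural density, and has lower logarithmic density at least $Q^{-(nm)^{B_0}}$.
\end{thm}

\begin{cor}\label{races}
Fix $K$, $\kappa$ and $r\ge2$. Let $G$ either be a fixed group or range over all finite abelian groups. There are $c_2,B_1>0$ with the following property. For every $(Q,\kappa)$-family with group $G$ and every integer $m\ge1$ with $\max(m,\log n)\le c_2\sqrt{\log Q}$, there is $\mathcal E\subset\cF$ with
\[
\PP_\cF(\mathcal E)\le9n^re^{-m}
\]
such that, if $a\notin\mathcal E$ and $\RH(L_a)$ holds, then every $r$-way race in $L_a/K$ is strongly exhaustive, and each of its orderings has lower logarithmic density at least $Q^{-(nm)^{B_1}}$.

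In particular, if $\log n\le\frac{c_2}{2r}\sqrt{\log Q}$, the choice $m=\lfloor c_2\sqrt{\log Q}\rfloor$ gives
\begin{equation}\label{smallE}
\PP_\cF(\mathcal E)\ll\exp\bigl(-\tfrac12c_2\sqrt{\log Q}\bigr).
\end{equation}
\end{cor}

\begin{proof}
Given distinct classes $C_1,\dots,C_r$, let $\mathbf f=(f_1,\dots,f_{r-1})$, where
\[
f_i:=\sqrt{\frac n2}\left(\frac{\mathds 1_{C_i}}{|C_i|}-\frac{\mathds 1_{C_{i+1}}}{|C_{i+1}|}\right).
\]
These functions are linearly independent and orthogonal to $1$. If $\Gamma$ is their Gram matrix, then $\bt:=\Gamma^{-1/2}\mathbf f$ is normalized. Choose a ball $\mathcal B$ with $\Gamma^{1/2}\mathcal B\subset(-\infty,-1)^{r-1}$. On the set provided by Theorem~\ref{main} we have
\begin{equation}\label{margin}
\frac{\pi(x;L/K,C_{i+1})}{|C_{i+1}|}-\frac{\pi(x;L/K,C_i)}{|C_i|}>\sqrt{\frac{2W}n}\,\frac{\sqrt x}{\log x}\qquad(1\le i<r).
\end{equation}
For fixed $G$ there are finitely many matrices $\Gamma$. For abelian $G$ there is only one, namely the tridiagonal matrix with $1$ on the diagonal and $-\frac12$ next to it. In both cases the constants are uniform. We take the union of the exceptional sets over the at most $n^r$ tuples of classes.
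\end{proof}

\begin{rk}
By \eqref{margin}, the convention adopted for ramified primes is irrelevant. For fixed $G$ and $m$, the leads have size $\gg\sqrt{x\log d_L}/\log x$. For abelian extensions of $\Q$, this is the order of the standard deviation found under $\LI$ in \cite[Lemma~5.1]{BH}.
\end{rk}

\section{Number theoretic tools}\label{sec:tools}

In this section and the next one we assume $\RH(L)$. By \cite[Lemma~5.4]{LO},
\begin{equation}\label{unitzeros}
\sum_{|\gamma-\xi|\le1}\mu(\gamma)\ll\log d_L+n_L\log(2+|\xi|)\qquad(\xi\in\R).
\end{equation}
For $W\ge1$ and $j\in\Z$ we put
\[
I_j:=\left[\frac jW,\frac{j+1}W\right),\qquad\nu_j:=\sum_{\gamma\in I_j}\mu(\gamma).
\]

\subsection{The explicit formula}
We first recall a form of Gallagher's lemma \cite{Ga}.

\begin{lem}\label{meanvalue}
For $y\in\R$, $W\ge1$ and any finitely supported complex coefficients $b_\gamma$,
\[
\int_y^{y+W}\Bigl|\sum_\gamma b_\gamma e^{i\gamma u}\Bigr|^2\dd u\ll W\sum_{j\in\Z}\Bigl(\sum_{\gamma\in I_j}|b_\gamma|\Bigr)^2.
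\]
\end{lem}

\begin{proof}
The function $u\mapsto\bigl(\sin\frac{u-y}{2W}\big/\frac{u-y}{2W}\bigr)^2$ is at least $\frac12$ on $[y,y+W]$. Its Fourier transform is $O(W)$ and is supported in $[-1/W,1/W]$. The integral is therefore $\ll W\sum_{|\gamma-\gamma'|\le1/W}|b_\gamma b_{\gamma'}|$. In this sum $\gamma$ and $\gamma'$ lie in equal or adjacent intervals $I_j$, and the lemma follows.
\end{proof}

\begin{lem}\label{explicit}
Let $\bt$ be normalized. There are $\mathbf b\in\R^r$ and vectors $\mathbf c(\gamma)\in\mathbb C^r$, with $|\mathbf c(\gamma)|\le\sqrt r\,\mu(\gamma)$, such that the series
\begin{equation}\label{defF}
F(u):=\mathbf b+\operatorname{Re}\sum_\gamma\frac{\mathbf c(\gamma)}{\frac12+i\gamma}\,e^{i\gamma u}
\end{equation}
converges in $L^2$ on bounded intervals, and such that for $u\ge2$ outside a null set,
\begin{align}
e^{-u/2}\,\theta(e^u;\bt)&=F(u)+O\bigl(n^2e^{-u/7}\log d_L\bigr),\label{thetaF}\\
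ue^{-u/2}\,\pi(e^u;\bt)&=F(u)+O_L(1/u).\label{piF}
\end{align}
\end{lem}

\begin{proof}
For $C\in G^\sharp$, let $\psi_C(x)$ be the sum of $\log N\p$ over the pairs $(\p,\ell)$ with $\p$ unramified, $N\p^\ell\le x$ and $\Frob_\p^\ell=C$. Let $\theta_C(x)$ be the part of this sum with $\ell=1$. Choose $g\in C$ and put
\[
c_C(\gamma):=\sum_\chi\overline{\chi(g)}\operatorname*{ord}_{s=1/2+i\gamma}L(s,L/L^{\langle g\rangle},\chi),
\]
where $\chi$ runs over the characters of the cyclic group $\langle g\rangle$. These are Hecke $L$-functions, so they are holomorphic in the critical strip, and their product is $\zeta_L$. Hence $|c_C(\gamma)|\le\mu(\gamma)$.

Under $\RH(L)$ there are no non-trivial zeros of modulus less than $\frac12$. The explicit formula of Lagarias and Odlyzko \cite[Theorem~7.1]{LO} therefore gives, for $x,T\ge2$,
\begin{equation}\label{LOformula}
\psi_C(x)=\frac{|C|}n\Bigl(x-\sum_{|\gamma|<T}c_C(\gamma)\frac{x^{1/2+i\gamma}}{\frac12+i\gamma}\Bigr)+O\Bigl(\Bigl(\log x+\frac{x\log^2x}T\Bigr)\log d_L\Bigr).
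\end{equation}
Define
\[
\mathbf c(\gamma):=-\sum_C\frac{|C|}n\,\bt(C)c_C(\gamma),\qquad\mathbf b:=-\frac1n\sum_{g\in G}\bt(g^2).
\]
The bound for $\mathbf c(\gamma)$ is clear. By \eqref{unitzeros} and Lemma~\ref{meanvalue} with $W=1$, the series \eqref{defF} converges in $L^2[y,y+1]$ uniformly in $y$, and $\int_y^{y+1}|F|^2\ll_L1$.

Taking $T=x$ in \eqref{LOformula} and using \eqref{unitzeros}, we obtain
\[
\theta_C(x)=\frac{|C|}nx+O\bigl(\sqrt x\log^2x\log d_L\bigr).
\]
Separating the squares and the higher powers of primes, we deduce that for $x\ge4$,
\begin{align*}
\sum_C\bt(C)\psi_C(x)-\theta(x;\bt)&=\sum_C\bt(C^2)\theta_C(\sqrt x)+O\bigl(\sqrt n\,x^{1/3}\log x\bigr)\\
&=-\mathbf b\sqrt x+O\bigl(n^2x^{5/14}\log d_L\bigr).
\end{align*}
Now multiply \eqref{LOformula} by $\bt(C)$ and sum over $C$. The terms in $x$ cancel because $\bt$ has mean zero. Let $T\to\infty$ along a sequence for which the partial sums of \eqref{defF} converge almost everywhere. This gives \eqref{thetaF}.

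Finally, partial summation gives
\[
\pi(e^u;\bt)=\frac{\theta(e^u;\bt)}u+\int_{\log2}^u\frac{\theta(e^v;\bt)}{v^2}\dd v.
\]
By \eqref{thetaF} and the local $L^2$ bound for $F$, the integral is $O_L(e^{u/2}/u^2)$. This proves \eqref{piF}.
\end{proof}

\subsection{Zeros in short intervals}
Put
\[
h:=n\mathds 1_{\{1\}}-1,\qquad w_\xi(u):=\max\Bigl(0,1-\frac{|u|}W\Bigr)\cos(\xi u).
\]
The class function $h$ has mean zero, and it satisfies $|h|\le n$ and $\frac1n\sum_g|h(g)|\le2$. The next lemma is the usual majorization of a count of zeros by a sum over primes.

\begin{lem}\label{shortzeros}
For $W\ge1$, $j\in\Z$ and $\xi=j/W$,
\[
\nu_j\ll n\log(2+|\xi|)+\frac{n\log d_L}W+\frac1W\Bigl|\sum_{\p\ \mathrm{unramified}}h(\Frob_\p)\frac{\log N\p}{\sqrt{N\p}}\,w_\xi(\log N\p)\Bigr|.
\]
\end{lem}

\begin{proof}
Write $w=w_\xi$. Its Fourier transform is
\[
\widehat w(y)=\int_\R w(u)e^{iyu}\dd u=\frac W2\sum_\pm\left(\frac{\sin(W(y\pm\xi)/2)}{W(y\pm\xi)/2}\right)^2.
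\]
It is non-negative on $\R$ and at least $W/3$ on $I_j$. The quotient $\zeta_L/\zeta_K$ is entire by the Aramata--Brauer theorem, so $\RH(K)$ holds. For $M\in\{K,L\}$, Weil's explicit formula (see \cite{Po}) states that the sum of $\widehat w$ over the ordinates of $\zeta_M$, with multiplicity, equals
\[
2\widehat w(i/2)+\log d_M-2\sum_{\mathfrak P}\sum_{\ell\ge1}\frac{\log N\mathfrak P}{N\mathfrak P^{\ell/2}}\,w(\ell\log N\mathfrak P)+O\Bigl(n_M+n_M\int_0^\infty\frac{|1-w(u)|}{\sinh(u/2)}\dd u\Bigr),
\]
where $\mathfrak P$ runs over the primes of $M$. Since $|1-w(u)|\le\min(2,(1+|\xi|)u)$, the error term is $O(n_M\log(2+|\xi|))$.

Subtract the formula for $K$ from the formula for $L$, so that $2\widehat w(i/2)$ cancels. The zeros of $\zeta_K$ contribute $O(W\log(2+|\xi|))$, by \eqref{unitzeros} for $K$. In the difference of the sums over primes, the coefficient of $(\log N\p)N\p^{-\ell/2}w(\ell\log N\p)$ is at most $n$ in absolute value. It equals $h(\Frob_\p)$ if $\ell=1$ and $\p$ is unramified. The terms with $\ell\ge2$ contribute $O(nW)$, and the ramified primes contribute $O(n\log d_L)$. It remains to divide by $W$.
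\end{proof}

\section{Recurrence}\label{sec:recurrence}

We measure the clustering of the zeros at scale $1/W$ by
\[
\mathcal Z(L,W):=\frac1W\sum_{j\in\Z}\frac{\nu_j^2}{(1+|j|/W)^{3/2}}.
\]
This quantity is finite by \eqref{unitzeros}.

\begin{prop}\label{recurrence}
Let $F$ be as in Lemma~\ref{explicit}, and let $z\in\R^r$, $\ve>0$, $W\ge1$ and $0<\alpha\le1$. Suppose that
\[
\meas\bigl\{u\in[0,W]:F(u)/\sqrt W\in B(z,3\ve)\bigr\}\ge\alpha W.
\]
Then the set of $x\ge2$ with $\frac{\log x}{\sqrt{Wx}}\pi(x;\bt)\in B(z,5\ve)$ has positive lower natural density. Its lower logarithmic density is at least
\[
\frac\alpha2\exp\bigl(-O(T^2\log d_L)\bigr)
\]
for some integer $T\ge2$ with $T\ll_\ve1+(\mathcal Z(L,W)/\alpha)^2$.
\end{prop}

\begin{proof}
Let $T\ge2$ be an integer, and let $N$ be the number of ordinates $\gamma$ with $|\gamma|\le T$. Let $\mathcal T$ be the set of $\tau\in\R$ such that $\gamma\tau/2\pi$ is within $1/T$ of an integer for each of these $\gamma$.

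For $\tau\in\mathcal T$ and every $\gamma$ we have
\[
\frac{|e^{i\gamma\tau}-1|}{|\frac12+i\gamma|}\ll\frac1{T+|\gamma|},
\]
as one sees by treating $|\gamma|\le T$ and $|\gamma|>T$ separately. Lemma~\ref{meanvalue} then gives
\[
\int_0^W|F(u+\tau)-F(u)|^2\dd u\ll W\sum_j\frac{\nu_j^2}{(T+|j|/W)^2}\le\frac{W^2\mathcal Z(L,W)}{\sqrt T}.
\]
We choose $T$, of the size stated, so that the integral is at most $\alpha\ve^2W^2/2$. Then $|F(u+\tau)-F(u)|<\ve\sqrt W$ for all $u\in[0,W]$ outside a set of measure $\alpha W/2$. Hence the set $V:=\{v:F(v)/\sqrt W\in B(z,4\ve)\}$ satisfies
\begin{equation}\label{window}
\meas\bigl(V\cap[\tau,\tau+W]\bigr)\ge\alpha W/2\qquad(\tau\in\mathcal T).
\end{equation}

Partition $(\R/\Z)^N$ into $T^N$ boxes of side $1/T$, and consider the map $\tau\mapsto(\gamma\tau/2\pi)_{|\gamma|\le T}$. If two real numbers are sent to the same box, their difference lies in $\mathcal T$. This has two consequences.

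First, fix one preimage of each box that has one. Every real number differs from one of these finitely many points by an element of $\mathcal T$, so $\mathcal T$ has bounded gaps. By \eqref{window}, there is $\ell>0$ such that every interval of length $\ell$ meets $V$ in measure at least $\alpha W/2$. Thus $\{e^v:v\in V\}$ has lower natural density at least $e^{-\ell}\alpha W/2$.

Second, for every $Y>0$ some box has a preimage in $[0,Y]$ of measure at least $YT^{-N}$. Translating this preimage by points of it close to its infimum shows that $\meas(\mathcal T\cap[0,Y])\ge YT^{-N}$. Integrating \eqref{window} over $\tau\in\mathcal T\cap[0,Y]$, we get
\[
W\,\meas\bigl(V\cap[0,Y+W]\bigr)\ge\frac{\alpha W}2\,YT^{-N}.
\]
So $\{e^v:v\in V\}$ has lower logarithmic density at least $\frac\alpha2T^{-N}$. By \eqref{unitzeros} we have $N\log T\ll T^2\log d_L$.

By \eqref{piF}, for almost all large $v\in V$ the number $x=e^v$ belongs to the set in the statement. The proposition follows.
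\end{proof}

\section{The early race}\label{sec:early}

We now fix the data of Theorem~\ref{main} and write $\mathcal B=B(z,5\ve)$. In this section constants may depend on $K$, $\kappa$, $r$ and $\mathcal B$. The Riemann hypothesis is not used before \S~\ref{subsec:proof}.

\subsection{A polynomial majorant and the parameters}
Let $\mathcal N$ be a standard Gaussian vector in $\R^r$.

\begin{lem}\label{majorant}
There is a real polynomial $\Phi$ on $\R^r$ such that $\Phi\ge\frac12$ everywhere, $\Phi\ge1$ outside $B(z,\ve)$, and $\E\,\Phi(\mathcal N)<1$.
\end{lem}

\begin{proof}
Let $p(y):=\ve^2-|y-z|^2$. The functional $f\mapsto\E\bigl(p(\mathcal N)f(\mathcal N)^2\bigr)$ is continuous on $L^2\bigl((1+|y|^2)e^{-|y|^2/2}\dd y\bigr)$, and it is positive at the indicator function of $B(z,\ve)$. Polynomials are dense in this space, so the functional is positive at some polynomial $f$. Thus $g:=pf^2$ is non-positive outside the ball and $\E\,g(\mathcal N)>0$. For small $\delta>0$, the polynomial
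\[
\Phi:=\tfrac12\bigl(1+(1-\delta g)^2\bigr)=1-\delta g+\tfrac12\delta^2g^2
\]
has the required properties.
\end{proof}

Fix such a $\Phi$. Let $D\ge2$ be its degree, and write $\E\,\Phi(\mathcal N)=e^{-3\eta}$, so that $0<\eta<1$. Put
\[
b:=\lceil1/\eta\rceil,\qquad J:=bm,\qquad W:=\frac{\log Q}{6DJ}.
\]
This corresponds to $c_1=1/(6Db)$ in Theorem~\ref{main}. Let $A$ be a sufficiently large constant, and set $c_0:=\sqrt{c_1/b}\,/A$. The hypothesis of the theorem then gives
\begin{equation}\label{parameters}
W\ge A^2J,\qquad n\le e^{W/A},\qquad\log Q\le6DW^2.
\end{equation}

For $v\le W$ and $\xi\in\R$ we consider the following functions on $\cF$:
\begin{align*}
S(v)&:=\frac{e^{-v/2}}{\sqrt W}\sum_{\p\notin\cS,\ N\p\le e^v}\bt(\vp_\p)\log N\p,\\
P(\xi)&:=\frac1W\sum_{\p\notin\cS,\ N\p\le e^W}h(\vp_\p)\frac{\log N\p}{\sqrt{N\p}}\,w_\xi(\log N\p).
\end{align*}
The first describes the race, and the second controls the zeros. We write $\E_\cF$ for the average over $\cF$. We write $\E$ for the expectation in the \emph{model}, in which each $\vp_\p$ is replaced by $X_\p$.

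\subsection{Comparison with the model}
Consider polynomials in the variables $\mathds 1_{\vp_\p=C}$, where $\p\notin\cS$, $N\p\le e^W$ and $C\in G^\sharp$. Let $\|R\|$ be the sum of the absolute values of the coefficients of such a polynomial $R$. This norm is submultiplicative. The coordinates of $S(v)$, their subsums, and $P(\xi)$ are linear forms of norm $O(ne^W)$. By \eqref{parameters}, these norms are at most $e^{2W}$.

\begin{lem}\label{transfer}
If $\deg R\le DJ$ and $\|R\|\le e^{3DJW}$, then $|\E_\cF R-\E R|\le e^{-6J}$.
\end{lem}

\begin{proof}
A non-constant monomial of degree at most $DJ$ either vanishes identically or is the indicator function of an event covered by (F3), because $e^{DJW}\le Q$. The difference is thus at most $\|R\|/Q\le e^{-3DJW}$.
\end{proof}

\begin{lem}\label{block}
There is $C_1=C_1(r)\ge1$ such that the following holds if $A$ is large enough. Let $W-2W/A\le v\le W$, and let $Z$ be either $S(v)$ or $S(v)-e^{-A/2}S(v-A)$. Then
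\[
\E\,\Phi(Z)\le e^{-2\eta},\qquad\E|Z|^{2k}\le C_1^k\,k!\quad(1\le k\le W).
\]
\end{lem}

\begin{proof}
In the model, $Z$ is the sum of the independent vectors $e^{-v/2}W^{-1/2}\bt(X_\p)\log N\p$, taken over $\p\notin\cS$ with $N\p\le e^v$ or with $e^{v-A}<N\p\le e^v$. Since $\bt$ is normalized, (F2) shows that $\bt(X_\p)$ has mean $O(N\p^{-1/2})$ and covariance matrix $\mathrm{Id}+O(N\p^{-1/2})$.

Let $A\to\infty$, so that $W\to\infty$ and $v/W\to1$. The following estimates are uniform in all the data satisfying \eqref{parameters}. We have $\E Z\ll W^{-1/2}$. The prime ideal theorem gives $\sum_{N\p\le y}\log^2N\p\sim y\log y$. For $y=e^v$, the primes of $\cS$ contribute at most $Wn^\kappa\log Q=o(e^v)$ to this sum. Hence the covariance matrix of $Z$ tends to $\mathrm{Id}$. Finally, each centred summand has norm at most $2\sqrt{rnW}e^{-v/2}\le W^{-1/2}$. By Lindeberg's theorem, $Z$ converges in law to $\mathcal N$.

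Let $Y$ be a coordinate of $Z-\E Z$. Its variance is at most $2$. The inequality $e^y\le1+y+y^2$, valid for $|y|\le1$, gives $\E e^{\sigma Y}\le e^{2\sigma^2}$ for $|\sigma|\le\sqrt W$. We also have $|Y|^{2k}\le(2k/e\sigma)^{2k}e^{\sigma|Y|}$ for $\sigma>0$. Taking $\sigma=\sqrt k$, we obtain $\E|Y|^{2k}\le2(4k)^k$. This proves the second assertion.

These moment bounds make $\Phi(Z)$ uniformly integrable. Hence $\E\,\Phi(Z)\to e^{-3\eta}$, which proves the first assertion.
\end{proof}

\subsection{Visits to a ball}

\begin{prop}\label{visits}
Outside a subset of $\cF$ of probability at most $8e^{-m}$, we have
\[
\meas\bigl\{v\in[W/2,W]:S(v)\in B(z,2\ve)\bigr\}\ge\frac W{2AJ}.
\]
\end{prop}

\begin{proof}
Fix $u$ in the interval $I:=[W-2W/A,\,W-W/A]$. By \eqref{parameters} we have $u+JA\le W$. Put $\lambda:=e^{-A/2}$ and
\[
S_j:=S(u+jA)\quad(0\le j\le J),\qquad Z_0:=S_0,\qquad Z_j:=S_j-\lambda S_{j-1}\quad(1\le j\le J).
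\]
The vectors $Z_0,\dots,Z_J$ involve disjoint sets of primes. In the model they are therefore independent, and Lemma~\ref{block} applies to each of them. We claim that
\begin{equation}\label{miss}
\PP_\cF\bigl(S_j\notin B(z,2\ve)\text{ for all }1\le j\le J\bigr)\le4e^{-m}.
\end{equation}

To prove this, consider the non-negative polynomials
\[
R_1:=\Bigl(\sum_{j=0}^J|Z_j|^2\Bigr)^J,\qquad R_2:=\prod_{j=1}^J\Phi(Z_j).
\]
They have degree at most $DJ$. Their norms are at most $(r(J+1)e^{4W})^J$ and $(\|\Phi\|e^{2DW})^J$ respectively. Both bounds are less than $e^{3DJW}$, so Lemma~\ref{transfer} applies. In the model,
\[
\E R_1=\sum_{k_0+\dots+k_J=J}J!\prod_{j=0}^J\frac{\E|Z_j|^{2k_j}}{k_j!}\le\binom{2J}JJ!\,C_1^J\le(4C_1J)^J,\qquad\E R_2\le e^{-2\eta J}.
\]
Take $A\ge4eC_1$. Markov's inequality in $\cF$ gives
\begin{equation}\label{twoevents}
\PP_\cF\Bigl(\sum_{j=0}^J|Z_j|^2>AJ\Bigr)\le2e^{-J},\qquad\PP_\cF\bigl(R_2\ge e^{-\eta J}\bigr)\le2e^{-\eta J}.
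\end{equation}
Since $J\ge\eta J\ge m$, it suffices to show that the event in \eqref{miss} is contained in the union of the two events in \eqref{twoevents}.

Suppose then that $S_j\notin B(z,2\ve)$ for $1\le j\le J$, and that $\sum_j|Z_j|^2\le AJ$. Since $S_j=\sum_{i\le j}\lambda^{j-i}Z_i$ and $\lambda\le\frac12$, Young's convolution inequality gives $\sum_j|S_j|^2\le4AJ$. The number of $j\in\{1,\dots,J\}$ with $\lambda|S_{j-1}|\ge\ve$ is therefore at most $4Ae^{-A}J/\ve^2$. This is at most $\eta J$ when $A$ is large. For every other $j$ we have
\[
|Z_j-z|\ge|S_j-z|-\lambda|S_{j-1}|>\ve,
\]
and so $\Phi(Z_j)\ge1$. As $\Phi\ge\frac12$ everywhere, we get $R_2\ge2^{-\eta J}\ge e^{-\eta J}$. This proves \eqref{miss}.

Now integrate \eqref{miss} over $u\in I$ and apply Markov's inequality once more. Outside a subset of $\cF$ of probability $8e^{-m}$, the set of $u\in I$ such that $S(u+jA)\in B(z,2\ve)$ for some $1\le j\le J$ has measure at least $W/(2A)$. This set is covered by $J$ translates of the set in the statement.
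\end{proof}

\begin{prop}\label{clusters}
Outside a subset of $\cF$ of probability at most $e^{-m}$, we have
\[
\frac1W\sum_{j\in\Z}\frac{P(j/W)^2}{(1+|j|/W)^{3/2}}\ll n^2m.
\]
\end{prop}

\begin{proof}
By (F2) we have $|\E\,h(X_\p)|\le2\kappa N\p^{-1/2}$, so $\E P(\xi)\ll1$. In the model the summands of $P(\xi)$ are independent. The squares of their sup norms add up to at most
\[
\frac{n^2}{W^2}\sum_{N\p\le e^W}\frac{\log^2N\p}{N\p}\ll n^2.
\]
Hoeffding's inequality therefore gives $(\E P(\xi)^{2m})^{1/m}\ll n^2m$, uniformly in $\xi$. The polynomial $P(\xi)^{2m}$ has degree $2m\le DJ$ and norm at most $e^{4mW}$. By Lemma~\ref{transfer}, the same bound holds for $\E_\cF$.

The weights $W^{-1}(1+|j|/W)^{-3/2}$ have a bounded sum. By Minkowski's inequality, the expression in the statement has norm $O(n^2m)$ in $L^m(\cF)$. It exceeds $e$ times this norm with probability at most $e^{-m}$.
\end{proof}

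\subsection{Proof of Theorem~\ref{main}}\label{subsec:proof}
Let $\mathcal E$ be the union of the exceptional sets of Propositions~\ref{visits} and~\ref{clusters}, so that $\PP_\cF(\mathcal E)\le9e^{-m}$. Let $a\notin\mathcal E$, and suppose that $L=L_a$ satisfies $\RH(L)$.

The sums $\sqrt W S(v)$ and $e^{-v/2}\theta(e^v;\bt)$ differ only at primes with $\p\in\cS$ or $\vp_\p(a)=*$. By (F1), \eqref{thetaF} and \eqref{parameters}, for almost all $v\in[W/2,W]$,
\[
|F(v)-\sqrt W S(v)|\ll n^{\kappa+2}e^{-W/14}\log Q\ll W^2\exp\Bigl(\frac{(\kappa+2)W}A-\frac W{14}\Bigr).
\]
The left-hand side is thus less than $\ve$ when $A$ is large. By Proposition~\ref{visits}, the hypothesis of Proposition~\ref{recurrence} holds with $\alpha=1/(2AJ)\gg1/m$.

Similarly, Lemma~\ref{shortzeros}, (F1) and the estimate $\log Q\ll mW$ give
\[
\nu_j\ll n^{\kappa+1}m\log(2+|j|/W)+|P(j/W)|.
\]
By Proposition~\ref{clusters}, it follows that $\mathcal Z(L,W)\ll n^{2\kappa+2}m^2$. We may therefore apply Proposition~\ref{recurrence} with $T\ll n^{4\kappa+4}m^6$. It gives a positive lower natural density. Since $\log d_L\le n^\kappa\log Q$ and $nm\ge2$, it also gives a lower logarithmic density of at least $Q^{-(nm)^{B_0}}$ for a suitable constant $B_0$. \qed

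\section{Families of number fields}\label{sec:families}

It remains to check Definition~\ref{def:family} in each case. We may assume throughout that $H$ and $X$ are large. We use two results from \cite[Proposition~5 and Th\'eor\`eme~4]{S1}. If $M'/M$ is a Galois extension of number fields, then
\begin{equation}\label{discbound}
\frac{\log d_{M'}}{n_{M'}}\le\frac{\log d_M}{n_M}+\log[M':M]+\sum_p\log p,
\end{equation}
where $p$ runs over the rational primes lying below a prime ramified in $M'/M$. Under $\RH(M')$, for $x\ge2$ and with an absolute implied constant,
\begin{equation}\label{chebotarev}
\pi(x;M'/M,C)=\frac{|C|}{[M':M]}\Bigl(\operatorname{li}(x)+O\bigl(\sqrt x\,(\log d_{M'}+n_{M'}\log x)\bigr)\Bigr).
\end{equation}

\subsection{Specializations of a regular extension}

\begin{proof}[Proof of Theorem~A]
Here constants may depend on $E$. Choose a non-zero $\Delta\in\OO_K[T_1,\dots,T_s]$ such that the integral closure of $\OO_K[T_1,\dots,T_s,1/\Delta]$ in $E$ is \'etale over this ring. If $\Delta(a)\ne0$, the fibre at $a$ is a Galois algebra $L_a$ over $K$ with group $G$. Let $\cF$ be the set of $a$ of height at most $H$ for which $\Delta(a)\ne0$ and $L_a$ is a field. By Cohen's quantitative form of Hilbert's irreducibility theorem \cite[\S3.4]{S2}, the other points form a proportion $O(H^{-1/2}\log H)$.

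Take $Q=H^{1/4}$ and $\cS=\emptyset$. If $\p\mid\Delta(a)$, put $\vp_\p(a)=*$. Otherwise $\p$ is unramified in $L_a$, and we let $\vp_\p(a)$ be its Frobenius class. In both cases $\vp_\p(a)$ depends only on $a$ modulo $\p$. Let $X_\p$ be the value of $\vp_\p$ at a uniformly random point of $(\OO_K/\p)^s$.

Since $\log|N_{K/\Q}\Delta(a)|\ll\log H$, condition (F1) follows from \eqref{discbound} for large $\kappa$. Since $E$ is regular, the cover remains geometrically irreducible modulo all but finitely many $\p$. The Chebotarev theorem over finite fields, which follows from the Lang--Weil estimate (see \cite{Ek}), gives
\[
\PP(X_\p=C)=\frac{|C|}n+O(N\p^{-1/2}).
\]
This is (F2) for large $\kappa$.

The event in (F3) depends only on $a$ modulo the integer $N\p_1\cdots N\p_\ell\le Q$. The points of height at most $H$ are uniformly distributed modulo this integer, up to $O(Q/H)$ in total variation. By the Chinese remainder theorem, the error in (F3) is $O(Q/H+H^{-1/2}\log H)$. This is less than $1/Q$.

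Now apply Corollary~\ref{races} with $r=|G^\sharp|$. Part (1) follows from \eqref{smallE}. For part (2), take a fixed $m$ with $9n^re^{-m}\le\ve/2$.
\end{proof}

\subsection{Fields of small degree}

\begin{proof}[Proof of Theorem~B]
We use the counting theorems of Taniguchi and Thorne \cite[Theorem~1.3]{TT} for $d=3$, and of Ellenberg, Pierce and Wood \cite[\S\S4--5]{EPW} for $d=4,5$. They concern the fields of degree $d$ and absolute discriminant at most $H$, with $D_4$-fields excluded when $d=4$. The number of these fields in which distinct primes $p_1,\dots,p_\ell$ are unramified, with splitting types $C_1,\dots,C_\ell\in S_d^\sharp$, is
\begin{equation}\label{fieldcount}
c(d)H\prod_i\delta_{p_i}(C_i)+O\bigl((p_1\cdots p_\ell)^\sigma H^{1-\eta_0}\bigr),\qquad\delta_p(C)=\frac{|C|}{d!}\Bigl(1+O\Bigl(\frac1p\Bigr)\Bigr).
\end{equation}
Here $c(d)$, $\sigma$ and $\eta_0$ are positive constants.

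If the Galois group of a field is a proper subgroup of $S_d$, it misses some conjugacy class $C$, by Jordan's theorem. Let $y$ be a small power of $H$. By \eqref{fieldcount}, the number of $p\le y$ of type $C$ in a random field has mean $\asymp\pi(y)$ and variance $O(\pi(y))$. By Chebyshev's inequality, the fields whose group is not $S_d$ form a proportion $O(H^{-\eta_1})$ for some $\eta_1>0$.

Let $\cF$ consist of the remaining fields, and let the $L_a$ be their Galois closures. Take $\cS=\emptyset$. Let $\vp_p$ be the splitting type when $p$ is unramified, and $*$ otherwise. Put $\PP(X_p=C)=\delta_p(C)$, and let $Q$ be a sufficiently small power of $H$. Then (F1) follows from \eqref{discbound}, while (F2) and (F3) follow from \eqref{fieldcount}. We conclude as for Theorem~A.
\end{proof}

\subsection{Multiquadratic extensions}

\begin{proof}[Proof of Theorem~C(2)]
Let $G=\{\pm1\}^s$, so that $n=2^s$, and let $Q=H^{1/4}$. Let $\cF$ be the set of integer vectors $a\in[1,H]^s$ whose coordinates are independent modulo squares. A class modulo squares contains at most $\sqrt H$ integers of $[1,H]$. Hence the other vectors form a proportion $O(2^sH^{-1/2})$.

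Let $\cS$ be the set of primes $p\le2s^2$. For $p\notin\cS$, let $\vp_p(a)$ be $*$ if $p\mid a_1\cdots a_s$, and the vector of Legendre symbols $(a_i/p)$ otherwise. The conductor-discriminant formula gives $\log d_{L_a}\le n\log(4H^s)$. It follows that (F1) holds with an absolute constant $\kappa$.

A uniformly random point modulo $p$ gives $\PP(X_p=g)=2^{-s}(1-1/p)^s$ for each $g\in G$. Since $s/p\le p^{-1/2}$, condition (F2) holds. As in the proof of Theorem~A, the error in (F3) is $O(sQ/H+2^sH^{-1/2})$, which is less than $1/Q$. The result follows from \eqref{smallE} if $c$ is small enough.
\end{proof}

\subsection{Power residues and ray classes}
Let $K$ have narrow class number one, and let $U$ be its group of totally positive units. Each prime $\p$ has a totally positive generator $\varpi_\p$. The group $\Cl_\q$ is the quotient of $(\OO_K/\q)^\times$ by the image of $U$, so it is cyclic. The class of $\p\ne\q$ is represented by $\varpi_\p$. The case $K=\Q$ of the next proposition is Theorem~C(1).

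\begin{prop}\label{kummer}
Assume $\GRH$ and fix $r\ge2$. There is $c>0$ such that the following holds for all $\q$ with $N\q\le X$, apart from $O(Xe^{-c\sqrt{\log X}})$ exceptions. For every divisor $k\le e^{c\sqrt{\log N\q}}$ of $|\Cl_\q|$, every race between $r$ distinct classes of $\Cl_\q/\Cl_\q^k$ is strongly exhaustive.
\end{prop}

\begin{proof}
By a dyadic decomposition, it suffices to treat $X/2<N\q\le X$. Fix $k$ with $r\le k\le e^{c\sqrt{\log X}}$. Let $\boldsymbol\mu_k$ be the group of $k$-th roots of unity, and put $M:=K(\boldsymbol\mu_k,U^{1/k})$. This is a Galois extension of $K$ of degree $k^{O(1)}$, unramified at the finite primes not dividing $k$. For $\q\nmid k$, the integer $k$ divides $|\Cl_\q|$ if and only if $k\mid N\q-1$ and every element of $U$ is a $k$-th power modulo $\q$. This holds if and only if $\q$ splits completely in $M$.

Let $\cF$ be the set of primes $\fQ$ of $M$ lying above a completely split $\q$ with $X/2<N\q\le X$. The $k$-th power residue symbol $(\cdot/\fQ)_k$ identifies $\Cl_\q/\Cl_\q^k$ with $G:=\boldsymbol\mu_k$. The corresponding class field thus becomes a $G$-extension $L_\fQ/K$. Take $Q=X^{1/4}$, let $\cS$ be the set of primes dividing $k$, and put
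\[
\vp_\p(\fQ):=(\varpi_\p/\fQ)_k.
\]
This is the Frobenius element of $\p$ in $L_\fQ$. The conductor-discriminant formula gives $\log d_{L_\fQ}\le k\log(d_KX)$, so (F1) holds with $\kappa$ depending only on $K$. We take $X_\p$ uniform on $G$, so (F2) is trivial.

For (F3), let $M':=M(\varpi_{\p_1}^{1/k},\dots,\varpi_{\p_\ell}^{1/k})$. The $\p_i$ are unramified in $M$. Comparing valuations, we see that $\prod_i\varpi_{\p_i}^{e_i}$ is a $k$-th power in $M$ only if $k$ divides every $e_i$. By Kummer theory, $\Gal(M'/M)\simeq\boldsymbol\mu_k^\ell$, and the Frobenius element of $\fQ$ is $(\vp_{\p_i}(\fQ))_i$. Since $\ell\ll\log X$, the bound \eqref{discbound} for the Galois extension $M'/K$ gives $\log d_{M'}\ll n_{M'}\log^2X$.

A prime of $M$ with norm in $(X/2,X]$ that is not in $\cF$ lies above a rational prime $p\le\sqrt X$. There are $O(n_M\sqrt X)$ such primes. By \eqref{chebotarev}, the number of $\fQ\in\cF$ with prescribed values of $\vp_{\p_1},\dots,\vp_{\p_\ell}$ is therefore
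\[
k^{-\ell}\bigl(\operatorname{li}(X)-\operatorname{li}(X/2)\bigr)+O\bigl(n_M\sqrt X\log^2X\bigr).
\]
The case $\ell=0$ counts $\cF$ itself. As $n_M=X^{o(1)}$, the error in (F3) is at most $X^{-1/2+o(1)}$, which is less than $1/Q$.

If $c$ is small, we may now apply \eqref{smallE}. For this value of $k$, the conclusion fails for $O\bigl(X\exp(-\frac14c_2\sqrt{\log X})\bigr)$ primes $\q$. Taking also $c\le c_2/8$ and summing over $k$ completes the proof.
\end{proof}

To deduce Theorem~D, we need to know that $\Cl_\q$ is usually small. This is Hooley's argument \cite{Ho}, which we recall.

\begin{lem}\label{hooley}
Assume $\GRH$, and suppose that $U$ is infinite. For every $\delta>0$ there is $k_0$ such that the primes $\q$ with $|\Cl_\q|>k_0$ have upper natural density at most $\delta$.
\end{lem}

\begin{proof}
Fix $\epsilon\in U$ of infinite order and a large integer $y$. We may restrict to $\q$ of degree one with $N\q\le X$. We first count those for which a prime $\ell>y$ divides $|\Cl_\q|$.

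Such a $\q$ splits completely in $K(\boldsymbol\mu_\ell,\epsilon^{1/\ell})$, which has degree $\ell(\ell-1)$ over $K$ when $y$ is large. By \eqref{discbound} and \eqref{chebotarev}, the primes $\ell\le\sqrt X/\log^2X$ contribute
\[
\ll\sum_{y<\ell\le\sqrt X/\log^2X}\Bigl(\frac X{\ell^2\log X}+\sqrt X\log X\Bigr)\ll\frac X{y\log X}+\frac X{\log^2X}.
\]
Since $N\q\equiv1\pmod\ell$, the Brun--Titchmarsh inequality shows that the range $\sqrt X/\log^2X<\ell\le\sqrt X\log X$ contributes $O(X\log\log X/\log^2X)$. If $\ell>\sqrt X\log X$, then $\q$ divides $\prod_{1\le j\le\sqrt X/\log X}(\epsilon^j-1)$. This product has $O(X/\log^2X)$ prime factors. Altogether these $\q$ have upper density $O(1/y)$.

For a prime $\ell\le y$, the $\q$ with $\ell^e\mid|\Cl_\q|$ have upper density at most $1/[K(\boldsymbol\mu_{\ell^e}):K]$. This is less than $1/y^2$ when $e$ is large. Hence $|\Cl_\q|$ divides $(y!)^e$ outside a set of upper density $O(1/y)$.
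\end{proof}

\begin{proof}[Proof of Theorem~D]
Let $\delta>0$, and take $k_0$ from Lemma~\ref{hooley}. For each $r$ with $2\le r\le k_0$, apply Proposition~\ref{kummer} with $k=r$. It shows that the primes $\q$ with $|\Cl_\q|=r$ whose full race is not strongly exhaustive have density zero. There is nothing to prove when $|\Cl_\q|=1$. The exceptional primes therefore have upper density at most $\delta$, and $\delta$ is arbitrary.
\end{proof}

\end{document}
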